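# Analytical study of soliton emission by a black-hole laser in a flowing atomic condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations show that a black-hole laser in a flowing condensate either relaxes to its ground state or emits solitons periodically, depending on the depth of a soliton sent upstream. We treat this process analytically in the one-dimensional Gross-Pitaevskii equation, for the realizations in which the density between the horizons initially grows. Just above the instability threshold, we prove that the density saturates by a logistic law and then stays close to the ground state forever. We obtain the depths of the emitted solitons in closed form at leading order. At a finite distance from threshold, we prove that an energy barrier bounds the soliton depth and forbids continuous emission in an explicit region of parameters.

## I. Introduction

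A supersonic region between a black-hole and a white-hole horizon can amplify its own Hawking emission [1]. For the flat-profile model of a condensate, Michel and Parentani found the instability thresholds, the stationary solutions and the cubic energy that selects the ground state, and simulated the approach to it [2,3].

De Nova, Finazzi and Carusotto [4] followed the evolution numerically to long times. They found either relaxation to the ground state or a continuous emission of solitons (CES). In their account, the atoms collected between the horizons leave behind a dark soliton of minimum density $k^2$. It escapes upstream if $|k|$ exceeds the flow speed, and otherwise returns and restarts the cycle. They left open the determination of $k$ as a function of the parameters. Later work found the same two outcomes for other obstacles [5] and identified CES as a spontaneous Floquet state [6,7]. To our knowledge, the relaxation, the value of $k$ and the phase boundary have remained numerical results.

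In this Article we prove two theorems on the full time-dependent equation. The first establishes the relaxation near threshold, for all later times, and gives $k$ at leading order. The second is non-perturbative and bounds both $k$ and the onset of CES.

Several ideas have precedents. Sound emission is known to make bifurcations of one-dimensional flows look overdamped [8,9]. Pelinovsky, Kivshar and Afanasjev derived formally a first-order law for weakly unstable dark solitons, whose radiation breaks into shallow solitons [10]. A rigorous acoustic limit for the radiation of a driven soliton appears in Ref. [11]. Our long-time estimate adapts the momentum monotonicity of Refs. [12,13]. The soliton at rest as a transition state goes back to Refs. [14,15].

Section II introduces the model. Section III presents the results, and Sec. IV compares them with published simulations. Conclusions are drawn in Sec. V. The proofs are in Appendices A and B.

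## II. Black-hole laser configurations

### A. The system and the theoretical model

We use the units of Ref. [4] and write $c$ for its $c_2$, with $0<c<v<1$. The coupling is $g=c^2$ in the cavity $|x|<X/2$ and $g=1$ outside. After removing the plane wave of speed $v$, the Gross-Pitaevskii (GP) equation reads

$$i\psi_t=-\tfrac12\psi_{xx}-iv\psi_x+g(|\psi|^2-1)\psi. \tag{1}$$

We take initial data with $|\psi|^2-1\in L^2$ and $\psi_x\in H^1$. The standard theory [16] gives a unique solution in this class, which persists while $\||\psi|^2-1\|+\|\psi_x\|$ is bounded. Here and below, unlabelled norms are $L^2$ norms.

Write $\psi=Ae^{i\theta}$, $\rho=A^2=1+\eta$ and $w=\theta_x$. While $\rho>0$,

$$\eta_t+j_x=0,\qquad w_t+\mu_x=0, \tag{2}$$

where $j=\rho w+v\eta$ is the excess current and $\mu=w^2/2+vw+g\eta-A_{xx}/2A$. The energy

$$K=W[\rho]+\int\frac{j^2}{2\rho},\qquad W[\rho]=\int\Big(\frac{A_x^2}{2}+U_g\Big),\qquad U_g=\frac{\eta^2}{2}\Big(g-\frac{v^2}{\rho}\Big) \tag{3}$$

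is conserved and vanishes for the uniform flow. It is the grand-canonical energy of Ref. [4] minus $v\int w$.

### B. Unstable modes

Define

$$\kappa=2\sqrt{1-v^2},\qquad Q=2\sqrt{v^2-c^2},\qquad \alpha=\arctan(\kappa/Q).$$

The first unstable mode appears at $X_0=2\alpha/Q$ and does not oscillate for $X<X_0+\pi/Q$ [2].

Let $g_0$ be the coupling profile at $X=X_0$ and let $L=-\frac14\partial_x^2+g_0-v^2$. This operator has the positive zero mode

$$\varphi=\begin{cases}\cos(Qx)/\cos\alpha,&|x|<X_0/2,\\ e^{-\kappa(|x|-X_0/2)},&|x|>X_0/2.\end{cases} \tag{4}$$

Its continuum starts at $1-v^2$, so $\langle\xi,L\xi\rangle\gtrsim\|\xi\|_{H^1}^2$ whenever $\xi\perp\varphi$. With $D=v^2+c^2-2v^2c^2$, direct integration gives

$$M\equiv\int\varphi=\frac{2(1-c^2)}{\kappa(v^2-c^2)},\qquad C\equiv\frac14\int(g_0+v^2)\varphi^3=\frac{(1-c^2)D}{3\kappa(v^2-c^2)^2}. \tag{5}$$

### C. Non-linear stationary solutions and solitons

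For $X>X_0$, let $W_0<0$ be the minimum of $W$ over profiles with $\rho\ge1$. The minimizer is a stationary flow with $\rho>1$ everywhere, namely the $n=0$ ground state of Refs. [2,4].

The first integral of the stationary equation expresses $X$ and $W_0$ through the central density $\rho_M$. Put

$$h=-U_{c^2}(\rho_M),\qquad \rho_b=1+\sqrt{2h/(1-c^2)},\qquad P(\rho)=2h\rho-(\rho-1)^2(v^2-c^2\rho).$$

Then

$$X=\int_{\rho_b}^{\rho_M}\frac{d\rho}{\sqrt P},\qquad W_0=-hX+\int_{\rho_b}^{\rho_M}\frac{\sqrt P}{\rho}d\rho+\int_1^{\rho_b}\frac{(\rho-1)\sqrt{\rho-v^2}}{\rho}d\rho. \tag{6}$$

For small $\epsilon=X-X_0$, the ground state is $\eta=a_*\varphi+O(\epsilon^2)$, where $a_*$ is the local minimum of the cubic energy [2]:

$$V(a)=-\tfrac12(1-c^2)\epsilon a^2+Ca^3,\qquad a_*=\frac{\kappa(v^2-c^2)^2}{D}\,\epsilon. \tag{7}$$

Outside the cavity, a dark soliton has minimum density $k^2$ and velocity $v+k$. For $k<0$ its energy is

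$$K_s(|k|)=\tfrac43(1-k^2)^{3/2}-2v\Big[\arccos|k|-|k|\sqrt{1-k^2}\Big]. \tag{8}$$

This function is largest for the soliton at rest, $|k|=v$, and decreases to zero on $v\le|k|\le1$. We also need

$$S(r)=\frac12\int_r^1\frac{(1-\rho)\sqrt{\rho-v^2}}{\rho}\,d\rho,\qquad 2S(v^2)=K_s(v). \tag{9}$$

We identify solitons spectrally, as in inverse scattering. In hydrodynamic variables, the Zakharov-Shabat operator [17] is

$$H=\begin{pmatrix}A+w/2&-\partial_x\\ \partial_x&-A+w/2\end{pmatrix}. \tag{10}$$

For $g\equiv1$ its spectrum is conserved, and each eigenvalue $k\in(-1,1)$ corresponds to a soliton with that parameter.

## III. Analytical results

### A. Long-time stationary state

Fix $v$ and $c$, and let $\epsilon\to0^+$. Decompose

$$\eta=a(t)\varphi+\xi,\qquad \xi\perp\varphi,\qquad N^2=\|\xi\|_{H^1}^2+\|j\|^2.$$

Let $\lambda_\pm=v\pm1$ be the two sound velocities. Define $\Gamma$, $p_\pm$ and $\nu>0$ by

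$$\Gamma=\frac{2(1-v^2)(v^2-c^2)^2}{(1+v^2)(1-c^2)}\,\epsilon,\qquad p_\pm=\frac{\Gamma}{2(1\pm v)},\qquad \nu(\nu+1)=\frac{(1+v^2)(1-c^2)^2}{(v^2-c^2)D}. \tag{11}$$

**Theorem 1.** *Consider solutions that start from a weak seed, with $a=o(\epsilon)$ and $N=o(\epsilon^{3/2})$. Suppose that the instability develops upward, meaning that $a$ first leaves $(-a_*/2,a_*/2)$ through $a_*/2$, and call that time $t=0$. Then:*

*(i) The solution exists for all $t\ge0$. Uniformly in $x$ and in $t\in[0,\infty)$,*

$$\rho(x,t)=1+\frac{a_*\varphi(x)}{1+e^{-\Gamma t}}+o(\epsilon). \tag{12}$$

*(ii) At $t=\tau/\epsilon$, for any fixed $\tau$, the radiation on $\pm x>0$ is*

$$\xi=-\tfrac12\nu(\nu+1)\,p_\pm^2\,\mathrm{sech}^2[p_\pm(x-\lambda_\pm t)],\qquad j=\lambda_\pm\xi, \tag{13}$$

*up to errors $o(\epsilon^{3/2})$ in $L^2$.*

*(iii) For each integer $0\le m<\nu$, the operator $H(t)$ has two eigenvalues that converge as $t\to\infty$ to limits $k_m^-<0<k_m^+$, with*

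$$1-(k_m^\pm)^2=(\nu-m)^2p_\pm^2\,[1+o(1)]. \tag{14}$$

*Their eigenfunctions become exponentially small in the cavity. At late times all other eigenvalues have $1-k^2=o(\epsilon^2)$.*

The deepest upstream soliton, $k=k_0^-$, gives the function sought in Ref. [4]:

$$\boxed{\;\sqrt{1-k^2}=\frac{\nu\,(1+v)(v^2-c^2)^2}{(1+v^2)(1-c^2)}\,(X-X_0)+o(X-X_0).\;} \tag{15}$$

At this order, $k$ does not depend on the seed.

The mechanism is radiative friction. The mode collects $Ma$ atoms and builds up a phase jump $-vMa$. Outgoing sound must supply both, which requires currents of magnitude $(1+v)M\dot a/2$ upstream and $(1-v)M\dot a/2$ downstream. The radiated power is the sum of their squares. Equating it to $-dV/dt$ gives

$$\tfrac12(1+v^2)M^2\dot a=-V'(a), \tag{16}$$

which is the logistic equation with rate $\Gamma$. The pulses follow $\dot a$, so they have a $\mathrm{sech}^2$ shape, and Eq. (14) is the spectrum of a $\mathrm{sech}^2$ well. Appendix A proves these statements.

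From Eq. (11),

$$\nu(\nu+1)-2=\frac{(1-v^2)\,[(2-4c^2)v^2+1-2c^2+3c^4]}{(v^2-c^2)D}.$$

The bracket is linear in $v^2$ and positive at $v=c$ and at $v=1$, so $\nu>1$. Hence at least two solitons leave in each direction. Each downstream soliton is shallower than its upstream partner by the factor $(1-v)^2/(1+v)^2$.

### B. Continuous emission of solitons

We now drop the assumption that $X-X_0$ is small. Define two lengths and a central interval:

$$\ell_{1,2}=\frac{\pi/2\mp\alpha}{Q},\qquad J=[-x_J,x_J],\qquad x_J=\max(0,X/2-\ell_1).$$

**Theorem 2.** *Let $X_0<X<\pi/Q$. Suppose that $K<W_0+K_s(v)$ and that, at some time $t_0$, $\rho>v^2$ everywhere and $\rho>1$ on $J$. Let $t_1\le\infty$ be the first later time at which $\rho=1$ somewhere on $J$. Then:*

*(i) For $t_0\le t<t_1$, the norm $\|\eta\|$ is bounded independently of $t$, the density stays above a constant larger than $v^2$, and*

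$$2S\big(\inf_x\rho\big)\le K-W_0. \tag{17}$$

*(ii) If $K\le0$, then $t_1=\infty$. If $K>0$ and $t_1<\infty$, the whole condensate is back near the uniform flow at $t_1$, with $\|\eta\|_\infty+\|j\|\lesssim\sqrt K$.*

*(iii) Suppose that $t_1=\infty$ and that, along a sequence of times and of positions tending to $-\infty$, the field converges locally in the energy norm to a soliton with $k<0$. Then $|k|>v$ and*

$$K_s(|k|)\le K-W_0. \tag{18}$$

Since $W_0$ decreases without bound as $X$ grows, there is a unique length $X_E(v,c)$ with

$$|W_0(X_E)|=\tfrac43(1-v^2)^{3/2}-2v\Big[\arccos v-v\sqrt{1-v^2}\Big]. \tag{19}$$

For $X<X_E$, every sufficiently weak seed meets the energy condition of the theorem. Moreover, the growing mode has a single sign on $J$ (Appendix B). The density conditions therefore hold once this mode dominates the noise with the upward sign.

CES requires solitons to cross the cavity and $\|\eta\|$ to grow without bound. The theorem excludes both, unless the condensate first returns to within the noise level of the uniform flow on the whole line. For $K\le0$ even this is impossible. Arbitrarily weak upward seeds with $K<0$ exist: take $j=0$ and $\eta$ along the lowest eigenfunction of $-\frac14\partial_x^2+g-v^2$. Thus a CES threshold $X_c$ that is independent of the seed, as reported in Ref. [4], must satisfy

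$$\boxed{\;X_c(v,c)\ge\min\{X_E(v,c),\ \pi/Q\}.\;} \tag{20}$$

## IV. Discussion and comparison with simulations

Reference [4] locates the transition for $v=0.8$, $c=0.4$ between $X=2.4$ and $X=2.5$. Linear theory only requires $X_c\ge X_0\simeq1.03$.

Evaluating Eq. (6) by hand with Simpson's rule at $\rho_M=1.73$ gives $X\simeq2.163$ and $W_0\simeq-0.0265$, while $K_s(v)\simeq0.0264$. Hence $X_E\simeq2.16$, which is below $\pi/Q\simeq2.27$. Equation (20) then gives $X_c\gtrsim2.16$, about 12% below the simulated threshold.

The two theorems also test each other. Near threshold $|W_0|\simeq Ca_*^3/2$, and a shallow soliton has $K_s\simeq\frac43(1-v)(1-k^2)^{3/2}$. By Eq. (15), the leading upstream soliton carries the fraction

$$\lim_{X\to X_0}\frac{K_s(|k|)}{|W_0|}=\frac{2\nu\,(1+v)^2}{(\nu+1)^2(1+v^2)} \tag{21}$$

of the released energy. In the example above, $\nu\simeq1.57$ and the fraction is $0.94$. It tends to one as $v\to1$ at fixed $c$, so the bound (18) is asymptotically sharp in that limit.

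This also explains why Ref. [4] reports a single soliton, moving upstream, on the upward branch. For $v=0.75$, the downstream solitons are 49 times shallower than their upstream partners.

## V. Conclusions and outlook

We have proved that a black-hole laser just above threshold saturates at its ground state, and we have computed the solitons it emits. We have also shown that, for $X<\pi/Q$, the upward branch cannot turn into CES until the binding energy of the ground state can pay for a soliton at rest.

Several questions remain open. Neither theorem covers the downward branch, in which a deep soliton leaves downstream first. Equation (12) gives closeness to the ground state up to a vanishing relative error, not exact convergence at fixed $\epsilon$. Equation (15) is a leading-order result, and Eq. (20) is only a lower bound. We have not proved the existence of the periodic CES state or derived the critical exponent measured in Ref. [6].

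## Appendix A: Proof of Theorem 1

We work on the maximal time interval, beginning at the initial time $t_s$, on which $|a|\le2a_*$. Steps 3 and 4 show that this interval never ends. The letter $\sigma$ denotes positive constants independent of $\epsilon$.

### 1. Energy estimate

The coupling is $g=g_0-(1-c^2)1_B$, where $B=\{X_0/2<|x|<X/2\}$ has length $\epsilon$. Equation (3) becomes

$$K=\tfrac12\langle\xi,L\xi\rangle+\tfrac12\|j\|^2-\frac{1-c^2}{2}\int_B\eta^2+\int\frac{v^2\eta^3-\eta\eta_x^2/4-\eta j^2}{2\rho}.$$

From $L\varphi=0$ we have $\int\varphi\varphi_x^2=-2\int(g_0-v^2)\varphi^3$. Therefore, while $N$ is small,

$$K=V(a)+\tfrac12\langle\xi,L\xi\rangle+\tfrac12\|j\|^2+O\big(\epsilon^4+\epsilon^2N+(\epsilon+N)N^2\big). \tag{A1}$$

The initial data give $K=o(\epsilon^3)$. Coercivity and continuity in time then give

$$N\lesssim\epsilon^{3/2},\qquad \|\eta\|_{H^1}+\|w\|\lesssim\epsilon. \tag{A2}$$

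In particular $\rho>0$, and the error in (A1) is $O(\epsilon^{7/2})$.

### 2. Acoustic limit

Set $y=\epsilon x$, $\tau=\epsilon t$, $\hat a=a/\epsilon$, $\hat\xi=\xi/\epsilon^2$, $\hat\jmath=j/\epsilon^2$ and $\hat V(\hat a)=V(a)/\epsilon^3$. By (A2), $\hat\xi$ and $\hat\jmath$ are bounded in $L^2(dy)$.

Test the continuity equation with $f(\epsilon x/\ell)$, where $f$ is smooth, compactly supported and $f(0)=1$. For $0<\ell<1$ this yields

$$|\hat a(\tau)-\hat a(\tau')|\lesssim\sqrt\ell+|\tau-\tau'|/\sqrt\ell+\epsilon/\ell.$$

Hence, along a subsequence, $\hat a$ converges locally uniformly and $\hat\xi,\hat\jmath$ converge weakly. We keep the same names for the limits.

Using $w=j-v\eta-\eta w$, Eq. (2) gives the exact identity

$$\partial_t(j-2v\eta-\eta w)+\partial_x(L\xi+R)=0, \tag{A3}$$

$$R=-(1-c^2)1_B\eta+\tfrac14(\eta-\ln\rho)_{xx}+\tfrac12w^2-v\eta w-\frac{\eta_x^2}{8\rho^2}.$$

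Both $\eta w$ and $R$ are $O(\epsilon^2)$ when paired with a function having two bounded derivatives. Substituting $\eta=a\varphi+O(\epsilon^{3/2})$ and $w=-va\varphi+O(\epsilon^{3/2})$ gives

$$\langle\varphi,R\rangle=V'(a)+O(\epsilon^{5/2}). \tag{A4}$$

First test the continuity equation and (A3) with $f(\epsilon x,\epsilon t)$. The terms $\eta w$ and $R$ drop out in the limit, and $L$ acts as $1-v^2$:

$$\partial_\tau(\hat\xi+M\hat a\,\delta(y))+\hat\jmath_y=0,\qquad \partial_\tau(\hat\jmath-2v\hat\xi-2vM\hat a\,\delta(y))+(1-v^2)\hat\xi_y=0. \tag{A5}$$

The same estimates make the pairings of $\hat\xi,\hat\jmath$ with test functions asymptotically equicontinuous in $\tau$. Weak convergence therefore holds at every $\tau$.

In terms of $z_\pm=j-\lambda_\mp\xi$, Eq. (A5) reads

$$(\partial_\tau+\lambda_\pm\partial_y)\hat z_\pm=\lambda_\mp M\hat a'\,\delta(y). \tag{A6}$$

On each half-line, $\hat z_\pm$ is thus a function of $\tau-y/\lambda_\pm$. It has locally square-integrable traces at $y=0$, with jump $\lambda_\mp M\hat a'/\lambda_\pm$.

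Next test (A3) with $\Phi(x)f(\epsilon x,\epsilon t)$, where $\Phi$ is the odd primitive of $\varphi$, so that $\Phi(\pm\infty)=\pm M/2$. The terms that survive are of order $\epsilon$. Two further terms are negligible:

- Since $L\varphi=0$, we have $\langle L\xi,\varphi f\rangle=O(\epsilon^{5/2})$. This contributes $O(\epsilon^{3/2})$ after time integration.
- Since $\varphi\Phi$ is odd, the term containing $a\varphi\Phi$ contributes $O(\epsilon^2)$.

Using (A4), we obtain

$$\frac M2\iint\mathrm{sgn}(y)\big[(\hat\jmath-2v\hat\xi)f_\tau+(1-v^2)\hat\xi f_y\big]dy\,d\tau+\int\hat V'(\hat a)f(0,\tau)\,d\tau=0.$$

Integration by parts on each half-line, with (A5), gives

$$\hat V'(\hat a)=\tfrac12M(1-v^2)\big[\hat\xi(0^+)+\hat\xi(0^-)\big].$$

Insert $\hat\xi=(\hat z_+-\hat z_-)/2$ and the jumps. The result is

$$\tfrac12(1+v^2)M^2\hat a'=-\hat V'(\hat a)+\tfrac12M(1-v^2)\big[\hat z_+(0^-)-\hat z_-(0^+)\big]. \tag{A7}$$

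The last bracket contains only incoming waves.

### 3. Identification of the limit

For smooth, compactly supported $u$, put $\xi_u=\epsilon^2u(\epsilon x)$. Then

$$\epsilon^{-3}\langle\xi,L\xi_u\rangle\to(1-v^2)\langle\hat\xi,u\rangle,\qquad \epsilon^{-3}\langle\xi_u,L\xi_u\rangle\to(1-v^2)\|u\|^2.$$

Apply $L\ge0$ to $\xi-\xi_u$ and let $u\to\hat\xi$. This gives $\liminf\epsilon^{-3}\langle\xi,L\xi\rangle\ge(1-v^2)\|\hat\xi\|^2$. Equation (A1) now implies

$$\hat V(\hat a)+\tfrac14(1+v)\|\hat z_+\|^2+\tfrac14(1-v)\|\hat z_-\|^2\le0. \tag{A8}$$

Consequently, the incoming signal after any time $\tau$ has $L^2$ norm $\lesssim|\hat a(\tau)|$.

Suppose that $\epsilon t_s$ has a finite limit. Then $\hat a$ vanishes at that time, there is no incoming signal, and (A7) gives $\hat a\equiv0$. This contradicts $\hat a(0)=\hat a_*/2$. Hence $\epsilon t_s\to-\infty$.

We claim that $\hat a\to0$ along a sequence $\tau\to-\infty$. Recall that $|\hat a|\le\hat a_*/2$ for $\tau\le0$. If the claim failed, $\hat V'(\hat a)$ would have a fixed sign and be bounded away from zero on a half-line. Integrating (A7) over a length $T$ would give $T\lesssim1+\sqrt T$ for all $T$, which is false.

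The incoming signal therefore vanishes identically, and (A7) reduces to Eq. (16). Its solution is the logistic curve with $\Gamma=2(1-c^2)\epsilon/[(1+v^2)M^2]$. It stays in $(0,a_*)$, so the condition $|a|\le2a_*$ does not fail at any finite $\tau$.

Equation (A6) then gives, in the original variables,

$$\xi=-\frac{(1-v^2)M}{2\lambda_\pm^2}\,\dot a(t-x/\lambda_\pm)\qquad(\pm x>0).$$

This is Eq. (13) with $\nu(\nu+1)=(1-v^2)Ma_*/\Gamma$. Equations (5) and (7) turn these expressions for $\Gamma$ and $\nu$ into Eq. (11). The limit is unique, so the whole family converges.

For this limit, (A8) is an equality, by the energy balance behind Eq. (16). Hence $\hat\jmath$ converges strongly, and

$$\epsilon^{-3}\langle\xi-\xi_u,L(\xi-\xi_u)\rangle\to(1-v^2)\|\hat\xi-u\|^2.$$

Since $\langle\xi-\xi_u,\varphi\rangle=O(\epsilon^2)$, coercivity gives strong convergence of $\hat\xi$ as well. This proves (ii). Because $\|\xi\|_\infty\lesssim\epsilon^{3/2}$, it also proves (i) on every interval $[0,T/\epsilon]$.

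Seeds satisfying the hypotheses exist. Take $\eta=\beta\epsilon\varphi$ and $j=0$ with a small fixed $\beta>0$. Steps 1 and 2 apply with no incoming signal, so $a$ reaches $a_*/2$. Now let $\beta\to0$ slowly enough with $\epsilon$.

### 4. All later times

Write $o_T$ for a quantity that vanishes when first $\epsilon\to0$ and then $T\to\infty$, uniformly in $t\ge T/\epsilon$.

Equation (2) gives the momentum balance

$$(\eta w)_t+\partial_x\Big[\Pi-\tfrac14(\eta-\ln\rho)_{xx}\Big]=-\tfrac12g_x\eta^2,$$

$$\Pi=\tfrac12(1+2\eta)w^2+v\eta w+\tfrac12g\eta^2+\Big(1+\frac1{2\rho}\Big)A_x^2.$$

Let $\chi(s)=(1+\tanh\gamma s)/2$ with $\gamma=\frac12\sqrt{1-v}$, so that $|\chi'''|\le(1-v)\chi'$. Define

$$I(t)=\int\omega\,\eta w\,dx,\qquad \omega=\lambda_+\chi(x-\lambda_+t/2)+\lambda_-\chi(\lambda_-t/2-x).$$

Each of the two fronts contributes to $\dot I$ the amount

$$|\lambda_\pm|\int\Big[\chi'\big(\Pi-\tfrac12\lambda_\pm\eta w\big)-\tfrac14\chi'''(\eta-\ln\rho)\Big].$$

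We have $|v-\lambda_\pm/2|\le(1+v)/2$. Outside the cavity, the integrand is therefore at least

$$\chi'\Big[\Big(\frac{1-v}{4}-O(\epsilon)\Big)(\eta^2+w^2)-\frac{1-v}{8}\eta^2\Big]\ge0.$$

The cavity and the force term $g_x\eta^2$ contribute $O(\epsilon^2e^{-\sigma t})$. Thus $I$ cannot decrease after $T/\epsilon$, except by an exponentially small amount. At $t=T/\epsilon$, Step 3 gives $I=-V(a_*)+\epsilon^3o_T$. Hence

$$I(t)\ge-V(a_*)-\epsilon^3o_T\qquad(t\ge T/\epsilon). \tag{A9}$$

To compare $I$ with the energy, choose smooth functions with $\zeta_0^2+\zeta_1^2=1$. Take $\zeta_0=1$ for $|x|<(1-v)t/8$ and $\zeta_0=0$ for $|x|>(1-v)t/4$. The localization error is $O(\|\xi\|^2/t^2)$, and $\zeta_0\xi$ is orthogonal to $\varphi$ up to an exponentially small term. So

$$\langle\xi,L\xi\rangle\ge\sigma\|\zeta_0\xi\|^2+(1-v^2)\|\zeta_1\xi\|^2-o(\epsilon^3).$$

The weight $\omega$ is exponentially small on the support of $\zeta_0$. We also have

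$$I=\tfrac14\int\omega(z_+^2-z_-^2)+o(\epsilon^3),\qquad j^2+(1-v^2)\xi^2=\tfrac12(\lambda_+z_+^2-\lambda_-z_-^2).$$

Combining these with (A1), (A9) and $K=o(\epsilon^3)$ gives

$$V(a)-V(a_*)+\sigma\int\big[(\lambda_+-\omega)z_+^2+(\omega-\lambda_-)z_-^2\big]\le\epsilon^3o_T. \tag{A10}$$

Both weights are nonnegative, and $V(a)-V(a_*)=C(a-a_*)^2(a+a_*/2)$. By continuity, $|a-a_*|\le\epsilon\,o_T$ for all $t\ge T/\epsilon$. This completes the proof of (i).

Equation (A10) also shows that

$$\int_{x>\lambda_-t/2}z_-^2+\int_{x<\lambda_+t/2}z_+^2\le\epsilon^3o_T. \tag{A11}$$

### 5. Solitons

A real eigenfunction of $H$ obeys

$$f_1'=(A-w/2+k)f_2,\qquad f_2'=(A+w/2-k)f_1,$$

so $(f_1^2+f_2^2)'=4Af_1f_2$. The homogeneous part of Eq. (1) is isospectral. The rest adds $-\partial_x[(g-1)\eta]$ to $w_t$. For a normalized eigenfunction, first-order perturbation theory therefore gives the exact rate

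$$\dot k=-2(1-c^2)\int_{|x|<X/2}\eta Af_1f_2\,dx. \tag{A12}$$

Consider $k\le0$. Put $k=-1+\epsilon^2E$, $F_1=f_1/\epsilon$ and $F_2=f_2$. In the variable $y$,

$$F_2'=(2+b)F_1,\qquad F_1'=(E+q)F_2,\qquad q=-\frac{\hat z_-}{2}+\frac{(1+v)a\varphi}{2\epsilon^2}+O_{L^1}(\epsilon).$$

For bounded $E$, the function $b=A-1+w/2-\epsilon^2E$ tends to zero in $L^1$ on unit intervals, uniformly. The middle term of $q$ is nonnegative and has bounded integral.

The ratio $r=F_1/F_2$ satisfies

$$r'=E+q-(2+b)r^2. \tag{A13}$$

When $q=b=0$, the solution decaying at $+\infty$ is $r=-\sqrt{E/2}$. It is attracting under integration toward decreasing $y$. Perturbations that are small in $L^1$ on unit intervals move it only slightly. The same holds for the solution $r=+\sqrt{E/2}$ decaying at $-\infty$, integrated toward increasing $y$.

*Large $E$.* Rescale lengths with $\sqrt{1-k^2}$ in place of $\epsilon$. By (A2), the perturbation is small on the whole line when $E$ is large. The two decaying solutions then have opposite signs of $r$ everywhere and cannot match. So all eigenvalues have bounded $E$.

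*The spectrum at $t=T/\epsilon$.* By (ii), $q$ converges to the upstream pulse, strongly in $L^2$, plus a repulsive delta function at $y=0$. The decaying solutions depend continuously on these coefficients, and their matching angle is monotone in $E$. Hence the eigenvalues with $E$ bounded away from zero converge to those of

$$-\tfrac12F''+qF=-EF.$$

As $T\to\infty$, the pulse separates from the repulsive point and becomes the full well (13). The levels of that well are [18]

$$\epsilon^2E=\tfrac12(\nu-m)^2p_-^2,\qquad 0\le m<\nu.$$

These are the values in Eq. (14).

*Later times.* Fix $E_0>0$ and consider an eigenvalue with $E\ge E_0$. On $y>\lambda_-\tau/2$, Eq. (A11) makes $q$ small apart from its nonnegative middle term. When (A13) is integrated toward decreasing $y$, that term only lowers $r$, by a bounded amount. For large $T$ and small $\epsilon$, $r$ is therefore bounded and $r\le-\sqrt E/2$ throughout this region.

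It follows that $F_2$ decays exponentially from $y=\lambda_-\tau/2$ to the cavity. Normalization gives $F_2^2\lesssim\epsilon$ at the starting point, so $|f_1f_2|\lesssim\epsilon^2e^{-\sigma\tau}$ in the cavity. Equation (A12) yields

$$|dE/d\tau|\lesssim e^{-\sigma\tau}.$$

Each such eigenvalue thus converges, and it changes by only $O(e^{-\sigma T})$ after $\tau=T$. For the same reason, no further eigenvalue can rise from below $E_0$ to $2E_0$. Since $E_0$ is arbitrary, (iii) follows for $k\le0$.

For $k\ge0$, exchange $f_1$ and $f_2$ and reverse the direction of integration. The potential is now $\hat z_+/2+(1-v)a\varphi/2\epsilon^2+O_{L^1}(\epsilon)$, and the second integral in (A11) applies. ∎

## Appendix B: Proof of Theorem 2

If $u(\ell)=0$ and $0<Q\ell<\pi$, minimization at fixed $u(0)$ gives

$$\int_0^\ell(u_x^2-Q^2u^2)\,dx\ge Q\cot(Q\ell)\,u(0)^2. \tag{B1}$$

Note that $Q\cot Q\ell_1=\kappa$, $Q\cot Q\ell_2=-\kappa$ and $\ell_1+\ell_2=\pi/Q$.

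Consider a profile with $\rho\ge v^2$ everywhere and $\rho\ge1$ on $J$. Split it into $\rho_+=\max(\rho,1)$ and $\rho_-=\min(\rho,1)$. Then $W[\rho]=W[\rho_+]+W[\rho_-]$, and $W[\rho_+]\ge W_0$ by definition.

### 1. Cost of a depletion

Let $d=1-\rho_-$. Completing the square in the manner of Bogomolny [19],

$$W[\rho_-]=\int|\partial_x\sqrt{\rho_-}|\sqrt{2U_1}+\int\frac{\big(|d_x|-2d\sqrt{\rho_--v^2}\big)^2}{8\rho_-}-\frac{1-c^2}{2}\int_{|x|<X/2}d^2. \tag{B2}$$

The first integral is at least $2S(\inf\rho)$. The second integrand is at least $\frac18(|d_x|-\kappa d)_+^2$, where $(\cdot)_+$ denotes the positive part. We show that the second integral dominates the third term.

The function $d$ vanishes on $J$. The interval $[-X/2,-x_J]$ has length at most $\ell_1$. On it, put $f=(-d_x-\kappa d)_+$ and solve

$$-\tilde d_x-\kappa\tilde d=f,\qquad \tilde d(-x_J)=0.$$

Comparison gives $0\le d\le\tilde d$. By (B1),

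$$\int f^2=\int(\tilde d_x^2+\kappa^2\tilde d^2)-\kappa\,\tilde d(-X/2)^2\ge(\kappa^2+Q^2)\int\tilde d^2\ge4(1-c^2)\int d^2.$$

The interval $[x_J,X/2]$ is treated by reflection. Hence $W[\rho_-]\ge2S(\inf\rho)$, and

$$K\ge W[\rho_+]+2S(\inf\rho)+\int\frac{j^2}{2\rho}. \tag{B3}$$

### 2. Cost of a node in the center

Let $u=(A-1)_+$. For $A\ge1$,

$$U_g=\tfrac12u^2\big[g(A+1)^2-v^2(1+1/A)^2\big]\ge2(g-v^2)u^2.$$

Therefore

$$W[\rho_+]\ge\tfrac12\int\big[u_x^2+4(g-v^2)u^2\big]. \tag{B4}$$

Suppose that $u$ vanishes at a point of $J$. The cavity length $\ell$ on either side of that point is at most $\max(X/2,X-\ell_1)$, which is less than $\ell_2$ because $X<\pi/Q$.

By (B1), each side contributes at least $\frac12(\kappa+Q\cot Q\ell)$ times $u^2$ at the horizon, and this coefficient is positive. Since $\ell<\ell_2$ strictly, positivity survives a small increase of $Q$ and a small decrease of $\kappa$. Thus

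$$W[\rho_+]\gtrsim\|u\|_{H^1}^2. \tag{B5}$$

The same argument shows that the growing linear mode has no node on $J$. Its conserved quadratic energy must vanish, whereas a node on $J$ would make that energy positive.

### 3. Conclusion

Before $t_1$, and as long as $\inf\rho\ge v^2$, Eq. (B3) gives

$$2S(\inf\rho)\le K-W_0<2S(v^2).$$

By continuity in time, $\inf\rho$ stays above a constant larger than $v^2$. Then $U_1\gtrsim\eta^2$ outside the cavity. Inside, $U_{c^2}$ is bounded below and grows as $c^2\eta^2/2$. Conservation of $K$ therefore bounds $\|\eta\|$ and $\|\psi_x\|$. This proves (i), and it also ensures that the solution continues.

If $t_1<\infty$, Eqs. (B3) and (B5) give at that time

$$K\gtrsim\|u\|_{H^1}^2+S(\inf\rho)+\int j^2/\rho.$$

Since $S(r)\gtrsim(1-r)^2$, the estimate in (ii) follows. For $K\le0$, the state at $t_1$ would be exactly the uniform flow. This contradicts uniqueness, so $t_1=\infty$.

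For (iii), part (i) gives $k^2>v^2$. Take a window of fixed width around the soliton, with right edge $x_1$. On $x<x_1$, replace the field by the monotone stationary tail that joins $1$ to $\rho(x_1)$. This tail has $j=0$ and energy $S(\rho(x_1))$.

The modified profile satisfies (B3), so its energy is at least $W_0$. The energy density of the original field is nonnegative on $x<x_1$. Hence

$$K\ge K_{\rm window}+W_0-S(\rho(x_1)).$$

Pass to the limit along the sequence, and then widen the window. We have $K_{\rm window}\to K_s(|k|)$ and $S(\rho(x_1))\to0$, which gives Eq. (18). ∎
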